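\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\KK}{\mathbb K}
\newcommand{\MM}{\mathfrak M}
\newcommand{\WW}{\mathcal W}
\newcommand{\Om}{\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\avg}{\operatorname{avg}}

\begin{document}

\title[Hardy potential and supercritical gradient absorption]{Elliptic equations with Hardy potential and supercritical gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\delta$ denote the distance to the boundary of a bounded $C^2$ domain $\Om\subset\R^N$, $N\ge3$, and let $L_\mu=\Delta+\mu\delta^{-2}$, $0\le\mu\le\frac14$, have positive first eigenvalue. For a class of superlinear functions $g$, we show that the equation $-L_\mu u+g(|\nabla u|)=0$ has a nonnegative solution with boundary trace $\nu$ if and only if a Wolff type potential of $\nu$ is finite $\nu$-almost everywhere. No subcriticality is assumed. For $g(t)=t^q$ and $\mu>0$ we settle existence and uniqueness of classical solutions for every $q>1$. Below a second critical exponent $q_\mu^*\in(2,3]$, a solution exists exactly when $\nu$ vanishes on the null sets of a Bessel capacity, and it is unique. For $q\ge q_\mu^*$ only $\nu=0$ is allowed. When $1<q<2$ and $\mu\ge0$, we also prove that every positive solution is $\sigma$-moderate, and we characterize the removable boundary sets.
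\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the class of nonnegative solutions of
\begin{equation}\label{E}
-L_\mu u+g(|\nabla u|)=0\quad\text{in }\Om,\qquad L_\mu:=\Delta+\frac{\mu}{\delta^2},
\end{equation}
where $\Om\subset\R^N$ ($N\ge3$) is a bounded $C^2$ domain and $\delta(x)=\operatorname{dist}(x,\pO)$. We ask for which finite measures $\nu\ge0$ on $\pO$ the problem
\begin{equation}\label{BP}
\left\{\begin{aligned}-L_\mu u+g(|\nabla u|)&=0\quad\text{in }\Om,\\ \tr(u)&=\nu\end{aligned}\right.
\end{equation}
has a solution, and whether that solution is unique. Here $\tr$ is the boundary trace defined through $L_\mu$ harmonic measures in \cite{GV}. Put
\[
\alpha:=\frac12+\sqrt{\frac14-\mu},\qquad q_\mu:=\frac{N+\alpha}{N+\alpha-1},\qquad q_\mu^*:=1+\frac1\alpha .
\]

For $\mu=0$, Nguyen and V\'eron \cite{NV} solved \eqref{BP} for all $\nu$ under the subcriticality condition
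\begin{equation}\label{sub}
\int_1^\infty g(t)\,t^{-1-q_\mu}\,dt<\infty .
\end{equation}
For $g(t)=t^q$ with $q_0\le q<2$, they found a capacitary condition which is necessary for existence. They also proved a removability theorem for \emph{$\sigma$-moderate} solutions, that is, for increasing limits of solutions with measure data. Uniqueness in the subcritical case is treated in the appendix of \cite{MN1}.

For $\mu>0$, the linear theory and the equation $-L_\mu u+u^q=0$ were studied by Marcus and Nguyen \cite{MN2} and by Gkikas and V\'eron \cite{GV}. The work closest to ours is that of Gkikas and Nguyen \cite{GN}. They proved that \eqref{BP} is solvable for all $\nu$ if $g$ is continuous, nondecreasing and satisfies \eqref{sub} \cite[Theorem B]{GN}. They obtained uniqueness under structural conditions which limit the growth of $g$ to a power $q<q_\mu$ \cite[Theorem D]{GN}. For $g(t)=t^q$ with $q_\mu\le q<2$, they gave a necessary condition for existence and a sufficient condition for removability, both with a loss at $q=1+\alpha$ \cite[Theorems I and J]{GN}. Later work concerns nonlinearities $g(u,|\nabla u|)$ \cite{GN2} and source terms with potentials singular on submanifolds \cite{GN3}. To our knowledge, for $q_\mu\le q<2$ neither uniqueness nor the exact class of data has been established, even when $\mu=0$.

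\medskip
\textbf{Our standing assumptions are that $0\le\mu\le\frac14$, that}
\[
\lambda_\mu:=\inf_{\zeta\in H^1_0(\Om)\setminus\{0\}}\frac{\int_\Om(|\nabla\zeta|^2-\mu\delta^{-2}\zeta^2)\,dx}{\int_\Om\zeta^2dx}>0,
\]
\textbf{and that $g\in C^1([0,\infty))$ satisfies, for some $1<p\le q<\infty$,}
\begin{equation}\label{g}\tag{g}
0<p\,g(t)\le t\,g'(t)\le q\,g(t)\qquad\forall t>0 .
\end{equation}
Examples are $t^q$, $t^p+t^q$ and $t^p\ln(1+t)$. We put $\gamma(t):=g(t)/t$ and $\gamma(0):=0$. The Green and Martin operators of $-L_\mu$ are denoted by $\GG$ and $\KK$, and $\MM^+(\pO)$ is the cone of finite nonnegative measures on $\pO$.

\begin{definition}
Let $\nu\in\MM^+(\pO)$. A \emph{weak solution} of \eqref{BP} is a function $u\in W^{1,1}_{loc}(\Om)$ such that $g(|\nabla u|)\in L^1(\Om,\delta^\alpha)$ and
\[
u+\GG[g(|\nabla u|)]=\KK[\nu].
\]
A \emph{solution} of \eqref{E} or \eqref{BP} is always understood to be nonnegative and of class $C^2(\Om)$.
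\end{definition}

This notion of weak solution agrees with that of \cite{GN}, by \cite[Proposition 2.2]{GN}. If $q\le2$, every nonnegative weak solution is of class $C^2$ (see Section 3.1). For $q>2$ we consider $C^2$ solutions only.

Our main result replaces \eqref{sub} by a condition which is both necessary and sufficient. It involves the potential
\[
\WW[\nu](y):=\int_0^1\gamma\Big(\frac{\nu(B(y,r))}{r^{N+\alpha-1}}\Big)\,dr,\qquad y\in\pO .
\]

\noindent\textbf{Theorem A.} {\it (Existence criterion) Assume $q<q_\mu^*$ and let $\nu\in\MM^+(\pO)$. Problem \eqref{BP} has a solution if and only if
\begin{equation}\label{W}
\WW[\nu](y)<\infty\quad\text{for $\nu$-a.e. }y\in\pO .
\end{equation}
If $\mu>0$, condition \eqref{W} is necessary whatever the value of $q$.}
\medskip

The substitution $t=r^{1-N-\alpha}$ shows that \eqref{sub} implies \eqref{W} for every $\nu$, and that the two are equivalent for a Dirac mass. So, in the setting of Theorem A, condition \eqref{sub} is sharp. The sufficiency part extends to nonlinearities with no structure, and in this form it contains \cite[Theorem B]{GN}.
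\medskip

\noindent\textbf{Corollary B.} {\it (General absorption) Let $g_0:[0,\infty)\to[0,\infty)$ be continuous, with $g_0(0)=0$.

(i) If $g_0\le C(1+g)$, where $g$ satisfies \eqref{g} with $q<2$, and if \eqref{W} holds, then problem \eqref{BP} with $g_0$ in place of $g$ has a nonnegative weak solution.

(ii) If $g_0$ is nondecreasing and satisfies \eqref{sub}, then $g$ can be chosen so that (i) applies to every $\nu\in\MM^+(\pO)$.}
\medskip

Uniqueness does not require subcriticality either.
\medskip

\noindent\textbf{Theorem C.} {\it (Monotonicity and uniqueness) Assume that $q<2$, or that $\mu>0$ and $p>2$, or that $g(t)=t^2$. Let $u_i$ be a solution of \eqref{BP} with datum $\nu_i$, $i=1,2$. If $\nu_1\le\nu_2$, then $u_1\le u_2$. In particular, \eqref{BP} has at most one solution, denoted by $u_\nu$.}
\medskip

Theorem C covers all powers. It does not cover the linear or almost linear functions allowed in \cite[Theorem D]{GN}, nor a general $g$ with $p\le2\le q$.

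For powers, \eqref{W} can be expressed through the Bessel capacity $C_{s,q'}$ of $\R^{N-1}$, transferred to $\pO$ by local charts, where
\[
s:=\frac{1+\alpha}{q}-\alpha,\qquad q':=\frac q{q-1}.
\]
Observe that $s>0$ precisely when $q<q_\mu^*$.
\medskip

\noindent\textbf{Theorem D.} {\it (Power absorption) Let $g(t)=t^q$ and $\nu\in\MM^+(\pO)$.

(i) If $1<q<q_\mu^*$, then \eqref{BP} has a solution if and only if $\nu(E)=0$ for every Borel set $E\subset\pO$ with $C_{s,q'}(E)=0$. The solution is unique.

(ii) If $\mu>0$, $q\ge q_\mu^*$ and $\nu\neq0$, then \eqref{BP} has no solution.}
\medskip

We next turn to solutions with arbitrary boundary behavior. All positive solutions of $-\Delta u+u^q=0$ are $\sigma$-moderate, by the work of Mselati \cite{Ms}, Dynkin \cite{Dy} and Marcus \cite{Ma}. We prove the same for gradient absorption.
\medskip

\noindent\textbf{Theorem E.} {\it ($\sigma$-moderate solutions) Let $g(t)=t^q$, $1<q<2$. For every positive solution $u$ of \eqref{E} there is a nondecreasing sequence $\{\nu_j\}\subset\MM^+(\pO)$ such that the solutions $u_{\nu_j}$ exist and increase to $u$, locally uniformly in $\Om$.}
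\medskip

Put $W:=\delta^{1-\alpha}$ if $\mu<\frac14$ and $W:=\delta^{1/2}|\ln\delta|$ if $\mu=\frac14$.
\medskip

\noindent\textbf{Theorem F.} {\it (Removability) Let $g(t)=t^q$, $1<q<2$, and let $E\subset\pO$ be a Borel set. Then $C_{s,q'}(E)=0$ if and only if $u\equiv0$ is the only solution of \eqref{E} such that
\begin{equation}\label{van}
\lim_{x\to y}\frac{u(x)}{W(x)}=0\qquad\forall y\in\pO\setminus E .
\end{equation}}

This adds the converse to \cite[Theorem J]{GN} and removes the loss at $q=1+\alpha$. For $\mu=0$ it removes the restriction to $\sigma$-moderate solutions in \cite{NV}.

We now indicate the ideas of the proofs and their origin. The weak $L^{q_\mu}$ estimates of \cite{GN} are replaced by the pointwise bound $|\nabla u|\le C_0u/\delta$, which we obtain by the method of Cheng and Yau \cite{CY}. Existence then follows by approximation with measures of finite energy, a scheme which goes back to Baras and Pierre \cite{BaP}.

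The obstacle to uniqueness is that adding a positive $L_\mu$ harmonic function $k$ to a solution $U$ need not give a supersolution. We use $U\phi(k/U)$ instead, with a concave $\phi$ which makes the error small. The error is absorbed by turning the other solution into a strict subsolution, with a margin that survives where its gradient vanishes.

For Theorem E we adopt the strategy of Marcus \cite{Ma} (see also \cite{AM}): regard the solution as a solution of a linear Schr\"odinger equation and extract from it a measure of finite energy. Our implementation uses neither capacitary estimates of maximal solutions nor a boundary Harnack principle for that equation. Its last step is a convexity argument of Marcus and V\'eron \cite{MV}.

Section 2 collects the linear theory, and Section 3 contains the a priori estimates. Theorem A, Corollary B and Theorem C are proved in Section 4, and Theorems D, E and F in Section 5. A weighted inequality needed for Theorem E is proved in the Appendix.
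\medskip

\noindent\textbf{Notation.} We write $L=L_\mu$ and $M:=N-2+2\alpha$. The letters $c,C$ denote positive constants, $f_1\approx f_2$ means $cf_1\le f_2\le Cf_1$, and $\avg_B$ is the mean value over $B$. We fix $\beta_0>0$ such that normal coordinates are valid, and $\delta$ is $C^2$, in $\{\delta\le2\beta_0\}$. For $y\in\pO$ and $0<r<\beta_0$, $y_r$ is the point at distance $r$ from $y$ on the inner normal. Finally, $\{\Om_n\}$ is an exhaustion of $\Om$ by smooth domains.

\section{The linear problem}

\subsection{Eigenfunction and kernels}
The facts in this subsection and Proposition \ref{rep} are classical for $\mu=0$. For $\mu>0$ they come from \cite{FMT,GV,MN2,GN0} and are collected in \cite[Section 2]{GN}.

There is a function $\varphi\approx\delta^\alpha$ with $-L\varphi=\lambda_\mu\varphi$. By interior estimates, $|\nabla\varphi|\le C\varphi/\delta$. Put
\[
d(x,y):=\delta(x)+\delta(y)+|x-y|,\qquad \widetilde G(x,y):=\delta(x)^\alpha\delta(y)^\alpha d(x,y)^{-M}.
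\]
The function $d$ satisfies the triangle inequality. The Green and Martin kernels satisfy
\begin{equation}\label{GK}
G(x,y)\approx|x-y|^{2-N}\,\frac{\delta(x)^\alpha\delta(y)^\alpha}{d(x,y)^{2\alpha}},\qquad K(x,y)\approx\frac{\delta(x)^\alpha}{|x-y|^{M}} .
\end{equation}
Thus $G\ge c\widetilde G$, and $G\approx\widetilde G$ when $|x-y|\ge\delta(x)/2$. Since $\pO$ is $C^2$, we also have
\begin{equation}\label{vol}
\int_{\Om\cap B(y,r)}\delta^b\,dx\le C_b\,r^{N+b}\qquad(b>-1,\ y\in\overline\Om,\ r\ge\delta(y)).
\end{equation}
In smooth domains $D\Subset\Om$, the operator $L$ satisfies the maximum principle and its Dirichlet problem is solvable.

\subsection{Boundary trace}
A \emph{potential} is a function $\GG[\tau]$ with $\tau\ge0$ and $\int_\Om\delta^\alpha d\tau<\infty$.

\begin{proposition}\label{rep}
Potentials have trace zero, and $\tr(\KK[\nu])=\nu$ for every finite signed measure $\nu$ on $\pO$. If $w\ge0$ is $L$ superharmonic and $\tau=-Lw$, then $\int_\Om\delta^\alpha d\tau<\infty$ and $w=\GG[\tau]+\KK[\nu]$ for a unique $\nu\in\MM^+(\pO)$.
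\end{proposition}

We write $v\preceq w$ if $v\le w+P$ a.e. for some potential $P$. This relation is transitive. By \eqref{GK}, $\varphi\preceq0$.

\begin{lemma}\label{order}
(i) Let $v,f\in L^1_{loc}(\Om)$ satisfy $v\preceq0$ and $-Lv\le f$. If $f\le f_0$ on $\{v>0\}$, where $0\le f_0\in L^1(\Om,\delta^\alpha)$, then $v\le\GG[f_0]$.

(ii) If $\KK[\nu_1]\preceq\KK[\nu_2]$, then $\nu_1\le\nu_2$.

(iii) If $\nu_1,\nu_2$ are signed measures and $\KK[\nu_i]\preceq w$ for $i=1,2$, then $\KK[\nu_1\vee\nu_2]\preceq w$.
\end{lemma}

\begin{proof}
(i) By Kato's inequality, $z=v_+-\GG[f_0]$ is $L$ subharmonic, and $z\le P$ for a potential $P$. Then $P-z\ge0$ and $-L(P-z)\ge-LP$. Proposition \ref{rep} gives $P-z\ge P$.

(ii) By (i), $\KK[\nu_2-\nu_1]\ge0$, so its trace is nonnegative.

(iii) With $\sigma=\nu_1-\nu_2$ we have
\[
\KK[\nu_1\vee\nu_2]-\max\{\KK[\nu_1],\KK[\nu_2]\}=\min\{\KK[\sigma_+],\KK[\sigma_-]\}.
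\]
The right side is $L$ superharmonic. By (ii) its trace lies below both $\sigma_+$ and $\sigma_-$, so it is a potential.
\end{proof}

For a finite measure $\nu\ge0$ on $\R^N$ we put
\begin{equation}\label{I}
I_\nu(y,r):=\int\frac{d\nu(z)}{(r+|y-z|)^{M}}=M\int_0^\infty\frac{\nu(B(y,t))}{(r+t)^{M+1}}\,dt,\qquad
\theta(y,r):=\frac{\nu(B(y,r))}{r^{N+\alpha-1}} .
\end{equation}
We say that $\nu\in\MM^+(\pO)$ has \emph{finite energy} if $g(\KK[\nu]/\delta)\in L^1(\Om,\delta^\alpha)$. Here and later we use the following consequence of \eqref{g}:
\begin{equation}\label{hom}
a^pg(t)\le g(at)\le a^qg(t)\qquad(a\ge1,\ t\ge0).
\end{equation}

\begin{lemma}\label{energy}
If $q<q_\mu^*$ and $\int\WW[\nu]\,d\nu<\infty$, then $\nu$ has finite energy.
\end{lemma}

\begin{proof}
Let $h=\KK[\nu]$ and $R=2\operatorname{diam}\Om$. By \eqref{GK},
\[
\frac{h(x)}{\delta(x)}\le C\int_{\delta(x)}^R\Big(\frac r{\delta(x)}\Big)^{1-\alpha}\theta(x,r)\frac{dr}r .
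\]
Since $q(1-\alpha)\le q\alpha<1+\alpha$, there is $\eps>0$ with $b:=q(1-\alpha+\eps)<1+\alpha$. The function $g$ is comparable to the convex function $t\mapsto\int_0^t\gamma$. The measure $\eps(\delta/r)^\eps dr/r$ on $(\delta,R)$ has mass at most one. Jensen's inequality and \eqref{hom} therefore give
\[
g\Big(\frac{h(x)}{\delta(x)}\Big)\le C\int_{\delta(x)}^R\Big(\frac r{\delta(x)}\Big)^{b}g(\theta(x,r))\frac{dr}r .
\]
If $|x-y|<r$, then $B(x,r)\subset B(y,2r)$. Hence
\[
g(\theta(x,r))\le Cr^{1-N-\alpha}\int_{B(x,r)}\gamma(\theta(y,2r))\,d\nu(y).
\]
By Fubini's theorem and \eqref{vol} with exponent $\alpha-b>-1$,
\[
\int_\Om g(h/\delta)\,\delta^\alpha dx\le C\int_{\pO}\int_0^R\gamma(\theta(y,2r))\,dr\,d\nu(y)<\infty.\qedhere
\]
\end{proof}

\section{Estimates of solutions and their gradient}

\subsection{Regularity and gradient estimate}
A nonnegative weak solution is $L$ subharmonic, so it belongs to $L^\infty_{loc}\cap H^1_{loc}$. If $q\le2$, the equation has at most quadratic growth in the gradient. Bounded $H^1$ solutions of such equations have locally H\"older continuous gradient \cite[Chapter 4]{LU}, and Schauder theory gives $u\in C^2(\Om)$.

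If $0\le u\in C^2(\Om)$ and $Lu\le g(|\nabla u|)$, then $\Delta u\le C|\nabla u|$ locally. By the strong maximum principle, either $u>0$ or $u\equiv0$.

The next lemma includes two auxiliary equations. Equation \eqref{E} is the case $A=\infty$.

\begin{lemma}\label{grad}
Let $0<u\in C^2(\Om)$ satisfy $Lu=g(uT)$, where either $T=\min\{|\nabla u|/u,\,A/\delta\}$ with $0<A\le\infty$, or $T=1/\delta$. Then
\[
|\nabla u|\le C_0\,u/\delta\quad\text{in }\Om,
\]
where $C_0$ depends only on $N,p,q$.
\end{lemma}

\begin{proof}
Since $\Delta u$ is locally Lipschitz, $u\in W^{3,m}_{loc}$ for all $m<\infty$. Put $v=\ln u$, $Q=|\nabla v|^2$ and $H=g(uT)/u$, so that $\Delta v=H-Q-\mu\delta^{-2}$. Almost everywhere in $\{Q>0\}$,
\[
\nabla H=\frac{uTg'(uT)-g(uT)}u\,\nabla v+g'(uT)\nabla T,\qquad \frac{|\nabla T|}T\le\frac{|\nabla Q|}{2Q}+\frac1\delta .
\]
By \eqref{g} and the identity $\frac12\Delta Q=|D^2v|^2+\nabla v\cdot\nabla\Delta v$, it follows that
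\begin{equation}\label{boch}
\begin{aligned}
\tfrac12\Delta Q\ge{}&\tfrac1N(H-Q-\mu\delta^{-2})^2+(p-1)HQ\\
&-qH\sqrt Q\Big(\frac{|\nabla Q|}{2Q}+\frac1\delta\Big)-\sqrt Q\,|\nabla Q|-2\mu\delta^{-3}\sqrt Q .
\end{aligned}
\end{equation}
The right side is continuous in $\{Q>0\}$.

Fix $x$ with $Q(x)>0$. Put $r=\delta(x)/2$ and $\zeta=1-|\cdot-x|^2/r^2$. Let $y$ maximize $\zeta^2Q$ in $B(x,r)$, and put $\ell=1/(r\zeta(y))\ge1/\delta(y)$. At $y$ we have $|\nabla Q|\le4\ell Q$. Bony's maximum principle \cite{Bo} says that the essential lower limit of the Laplacian of a $W^{2,m}$ function, $m>N$, is nonpositive at a local maximum. Applied to $\ln(\zeta^2Q)$, it shows that the right side of \eqref{boch} is at most $C\ell^2Q$ at $y$.

Put $Y=H(y)+Q(y)$. Since $\frac1{2N}(H-Q)^2+(p-1)HQ\ge c(H+Q)^2$, we obtain
\[
Y^2\le C(\ell Y^{3/2}+\ell^2Y+\ell^3Y^{1/2}+\ell^4).
\]
Hence $Y\le C\ell^2$, and $Q(x)\le\zeta(y)^2Q(y)\le Cr^{-2}$.
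\end{proof}

In particular, positive solutions of \eqref{E} satisfy the Harnack inequality
\begin{equation}\label{har}
u(y)\approx u(x)\qquad\text{if }|y-x|\le\tfrac34\delta(x).
\end{equation}
As $\gamma$ is increasing, we also have
\begin{equation}\label{young}
t\le a+g(t)/\gamma(a)\qquad(t\ge0,\ a>0).
\end{equation}

\begin{lemma}\label{mean}
Let $u$ be a positive solution of \eqref{E} and $x\in\Om$. Then
\begin{equation}\label{up}
\avg_{B(x,\delta(x)/2)}g(|\nabla u|)\le C\,u(x)\delta(x)^{-2}.
\end{equation}
If $\mu>0$, then also
\begin{equation}\label{low}
\min\Big\{g\Big(\frac{u(x)}{\delta(x)}\Big),\frac{u(x)}{\delta(x)^2}\Big\}\le C\avg_{B(x,\delta(x)/8)}g(|\nabla u|).
\end{equation}
\end{lemma}

\begin{proof}
For $\zeta\in C_c^\infty(\Om)$ we have $\int g(|\nabla u|)\zeta+\int\nabla u\cdot\nabla\zeta=\mu\int u\delta^{-2}\zeta$. A standard cutoff supported in $B(x,\frac34\delta(x))$ gives \eqref{up}, by Lemma \ref{grad} and \eqref{har}. If $\mu>0$, a cutoff supported in $B=B(x,\delta(x)/8)$ gives
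\[
u(x)/\delta(x)\le C_1\avg_B\big(|\nabla u|+\delta(x)g(|\nabla u|)\big).
\]
Use \eqref{young} with $a=u(x)/(2C_1\delta(x))$. Then $a\le(\gamma(a)^{-1}+\delta(x))\avg_Bg(|\nabla u|)$, which implies \eqref{low}.
\end{proof}

\subsection{An estimate of Keller--Osserman type}
For a positive function $u$, put
\[
\kappa_u:=\delta\,\gamma(u/\delta)=\delta^2g(u/\delta)/u .
\]
From here on, constants may depend on the solution considered.

\begin{lemma}\label{KO}
Let $u$ be a positive solution of \eqref{E}. Assume either that $q<2$, or that $\mu>0$, $p>2$ and $u\le\KK[\nu]$ for some $\nu\in\MM^+(\pO)$. Then $\kappa_u$ is bounded in $\Om$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{For every $\eps\in(0,1)$ there is $\Lambda$ such that}
\begin{equation}\label{flat}
\kappa_u(x)\ge\Lambda\quad\Longrightarrow\quad u\ge(1-\eps)u(x)\ \text{ in }\overline B(x,\delta(x)/2).
\end{equation}
The functions $u(x+\delta(x)\,\cdot)/u(x)$ are uniformly Lipschitz in $\overline B(0,\frac12)$ and equal $1$ at the origin. Let $0<\eta<1$. By \eqref{up} and \eqref{young} with $a=\eta u(x)/\delta(x)$, the mean of the modulus of their gradient is at most $\eta+C\eta^{1-q}/\kappa_u(x)$. By the Arzel\`a--Ascoli theorem, they converge uniformly to $1$ along any sequence with $\kappa_u(x)\to\infty$. This proves \eqref{flat}.

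\textbf{Step 2.} \emph{The case $q<2$.} Choose $\eps$ with $(3/2)^{2-q}(1-\eps)^{q-1}\ge1$. Suppose $\delta(x)<\beta_0$ and $\kappa_u(x)\ge\Lambda$. The point $x'=x+\frac12\delta(x)\nabla\delta(x)$ has $\delta(x')=\frac32\delta(x)$, and \eqref{flat} and \eqref{hom} give $\kappa_u(x')\ge\kappa_u(x)$. After finitely many repetitions we reach the compact set $\{\delta\ge\beta_0\}$, on which $\kappa_u$ is bounded.

\textbf{Step 3.} \emph{The case $p>2$.} Since $\alpha<1$, we can choose $\eps\le\frac14$ with
\[
(4/3)^{p-2}(1-\eps)^{p-1}\ge1,\qquad 1-\eps>(2/3)^{1-\alpha}.
\]
Suppose $\delta(x)<\beta_0$ and $\kappa_u(x)\ge\Lambda$. If $y\in\pO$ is close enough to the projection of $x$, then the segment $(y,x]$ lies in $\Om$ and $\delta\ge\frac89|\cdot-y|$ on it, by continuity of $\nabla\delta$. We choose such a $y$ with $\sup_rr^{1-N}\nu(B(y,r))<\infty$, a property which holds almost everywhere for surface measure.

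Put $x_j=y+(2/3)^j(x-y)$. Then $|x_{j+1}-x_j|\le\frac38\delta(x_j)$ and $\delta(x_j)\ge\frac43\delta(x_{j+1})$. By induction, \eqref{flat} and \eqref{hom} give $\kappa_u(x_j)\ge\Lambda$ and $u(x_j)\ge(1-\eps)^ju(x)$. On the other hand, by \eqref{GK} and \eqref{I},
\[
u(x_j)\le C\delta(x_j)^\alpha I_\nu(y,\delta(x_j))\le C(1+j)(2/3)^{j(1-\alpha)} .
\]
These bounds are incompatible for large $j$. So $\kappa_u<\Lambda$ in $\{\delta<\beta_0\}$.
\end{proof}

\subsection{Strict subsolutions}
If $u$ is a solution and $0<\lambda<1$, then $\lambda u$ is a subsolution, as used in \cite{GN}. It is not strict where $\nabla u=0$. The following proposition corrects this.

\begin{proposition}\label{strict}
Assume $\mu>0$ or $q<2$. Let $u$ be a positive solution of \eqref{E} with $\kappa_u$ bounded, and let $0<\lambda<1$. There exist $v\in C^2(\Om)$ and $\eps,C>0$ such that
\[
\lambda^2u\le v\le u,\qquad|\nabla v|\le Cv/\delta,\qquad g(|\nabla v|)+2\eps\,g(v/\delta)\le Lv\le Cg(v/\delta).
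\]
\end{proposition}

\begin{proof}
Put $\Gamma=g(u/\delta)$, so that $g(|\nabla u|)\le C\Gamma$ and $\Gamma\le Cu/\delta^2$. We first find $\sigma\in(0,1)$ and $f\in C^2(\Om)$ such that
\begin{equation}\label{cor}
|f|+\delta|\nabla f|+\delta^2|Lf|\le C\delta^2\Gamma\ \text{ in }\Om,\qquad Lf\ge\Gamma\ \text{ in }Z:=\{\delta|\nabla u|\le\sigma u\}.
\end{equation}

\textbf{Step 1.} \emph{Construction of $f$ for $\mu>0$.} Take a Whitney covering of $\Om$ by balls $B(x_i,\delta_i/8)$, $\delta_i=\delta(x_i)$, such that the balls $\overline B(x_i,5\delta_i/8)$ form a locally finite family with bounded overlap. By \eqref{low} and the bound on $\kappa_u$, there are points $\xi_i\in\overline B(x_i,\delta_i/8)$ with $|\nabla u(\xi_i)|\ge cu(x_i)/\delta_i$. Since $|\Delta u|\le Cu/\delta^2$, interior estimates give
\[
|\nabla u(x)-\nabla u(\xi_i)|\le Cu(x_i)\,\delta_i^{-3/2}|x-\xi_i|^{1/2}\qquad\text{in }B(x_i,\delta_i/2).
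\]
So there is $\sigma\in(0,\frac18)$, independent of $i$, for which $B(\xi_i,\sigma\delta_i)\cap Z=\emptyset$.

Fix $m\ge3$ with $8(m-1)\sigma^2\ge N+1$. Put $t_i=2|x-\xi_i|/\delta_i$ and $\psi_i=(1-t_i^2)_+^m$. Then $\psi_i$ is supported in $\overline B(x_i,5\delta_i/8)$, and
\[
\Delta\psi_i=8m\,\delta_i^{-2}(1-t_i^2)_+^{m-2}\big[2(m-1)t_i^2-N(1-t_i^2)\big].
\]
On $Z$ we have $t_i\ge2\sigma$, so the bracket is at least $1$. On $B(x_i,\delta_i/8)$ we have $t_i\le\frac12$. Since $L\psi_i\ge\Delta\psi_i$, \eqref{har} shows that a large multiple of $\sum_i\delta_i^2\Gamma(x_i)\psi_i$ satisfies \eqref{cor}.

\textbf{Step 2.} \emph{Construction of $f$ for $\mu=0$, $q<2$.} For $a,b>0$ put
\[
\Psi(a,b)=a^2\int_{a/b}^\infty g(t)\,t^{-3}dt .
\]
Then $\Psi_b=b\,g(a/b)$ and $\Psi_{bb}\le-(p-1)g(a/b)$. Moreover, $a^ib^j|\partial_a^i\partial_b^j\Psi|\le Cb^2g(a/b)$ for $i+j\le2$. We compute
\[
-\Delta\Psi(u,\varphi)=\big[-\Psi_{bb}|\nabla\varphi|^2+\lambda_0\varphi\Psi_b\big]-\big[\Psi_a\,g(|\nabla u|)+\Psi_{aa}|\nabla u|^2+2\Psi_{ab}\nabla u\cdot\nabla\varphi\big].
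\]
Here $\varphi\approx\delta$, and $|\nabla\varphi|^2+\varphi^2\approx1$ by Hopf's lemma. So the first bracket is comparable to $\Gamma$. As $\kappa_u$ is bounded, the modulus of the second is at most $C\Gamma$ in $\Om$ and at most $C\sigma\Gamma$ in $Z$. For small $\sigma$, a large multiple of $-\Psi(u,\varphi)$ satisfies \eqref{cor}.

\textbf{Step 3.} \emph{End of proof.} Put $v=\lambda(u+\eta f)$ with $\eta>0$ small. Since $|f|+\delta|\nabla f|\le Cu$, only the lower bound for $Lv$ needs proof. By \eqref{hom}, for each $A>1$ we have $g(a+b)\le Ag(a)+C_Ag(b)$. Choose $A$ with $c_1:=\lambda-A\lambda^p>0$. Then
\[
g(|\nabla v|)\le A\lambda^pg(|\nabla u|)+C\eta^p\Gamma,
\]
and therefore
\[
Lv-g(|\nabla v|)\ge c_1g(|\nabla u|)+\lambda\eta Lf-C\eta^p\Gamma .
\]
The right side is at least $(\lambda\eta-C\eta^p)\Gamma$ in $Z$, and at least $(c_1\sigma^q-C\eta)\Gamma$ outside $Z$. Both coefficients are positive for small $\eta$, and $\Gamma\ge g(v/\delta)$.
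\end{proof}

\section{The boundary value problem}

\subsection{Existence}

\begin{lemma}\label{fin}
If $\nu\in\MM^+(\pO)$ has finite energy, then \eqref{BP} has a solution.
\end{lemma}

\begin{proof}
We may assume $\nu\ne0$. Let $h=\KK[\nu]$ and fix $A>C_0$. On the Fr\'echet space $C^1(\Om)$ consider the map
\[
w\mapsto h-\GG\big[g\big(\min\{|\nabla w|,\,Aw_+/\delta,\,Ah/\delta\}\big)\big].
\]
The argument of $\GG$ is bounded by $g(Ah/\delta)\in L^1(\Om,\delta^\alpha)\cap L^\infty_{loc}(\Om)$. So the range is relatively compact, by interior estimates, and the map is continuous, by dominated convergence. The Schauder--Tychonoff theorem gives a fixed point $u\le h$. It is of class $C^2$ and has trace $\nu$.

We have $-u\preceq0$, and $Lu=0$ in $\{u<0\}$. Lemma \ref{order}(i) gives $u\ge0$, hence $u>0$. By Lemma \ref{grad}, $|\nabla u|\le C_0u/\delta$. Thus the minimum above equals $|\nabla u|$.
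\end{proof}

\begin{proof}[{\bf Proof of Theorem A: sufficiency}]
Let $\nu_n$ be the restriction of $\nu$ to $\{\WW[\nu]\le n\}$. Then $\nu_n\uparrow\nu$, and $\nu_n$ has finite energy by Lemma \ref{energy}. Put $h_n=\KK[\nu_n]$ and $h=\KK[\nu]$, and let $u_n$ be a solution with trace $\nu_n$.

Since $0\le u_n\le h$ and $|\nabla u_n|\le C_0u_n/\delta$, a subsequence converges in $C^1_{loc}$ to a solution $u\le h$ of \eqref{E}. Proposition \ref{rep}, applied to $h-u$, shows that $u$ solves \eqref{BP} with some datum $\nu'\le\nu$.

Let $m\le n$. Then $h_m-u_n\preceq0$ and $-L(h_m-u_n)=g(|\nabla u_n|)$. On $\{u_n<h_m\}$ the last function is at most $g(C_0h_m/\delta)$. By Lemma \ref{order}(i),
\[
h_m-u_n\le\GG[g(C_0h_m/\delta)].
\]
Letting $n\to\infty$ gives $h_m\preceq u\le\KK[\nu']$. Hence $\nu_m\le\nu'$ for all $m$, and $\nu'=\nu$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary B}]
(i) Let $h=\KK[\nu]$ and $A>0$. Repeat the two preceding proofs with the map $w\mapsto h-A\GG[g(\min\{w_+,h\}/\delta)]$ and with $T=1/\delta$ in Lemma \ref{grad}. This gives $v\in C^2(\Om)$ such that
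\[
Lv=Ag(v/\delta),\qquad0\le v\le h\preceq v,\qquad|\nabla v|\le C_0v/\delta .
\]
On $\{v>\varphi\}$ we have $v/\delta\ge c$ and $|\nabla(v-\varphi)|\le Cv/\delta$, with constants independent of $A$. So, for large $A$,
\[
g_0(|\nabla(v-\varphi)|)\le Ag(v/\delta)\le L(v-\varphi)\qquad\text{on }\{v>\varphi\}.
\]
By Kato's inequality, $(v-\varphi)_+$ is a subsolution of $-Lu+g_0(|\nabla u|)=0$, while $h$ is a supersolution.

Under at most quadratic growth in the gradient, there is a solution between any ordered pair of Lipschitz sub- and supersolutions \cite{BMP}. We apply this in $\Om_n$ and pass to the limit by interior estimates. We obtain a distributional solution $u\in C^1(\Om)$ with $(v-\varphi)_+\le u\le h$. Since $0\le h-u\preceq0$, Proposition \ref{rep} gives $h-u=\GG[g_0(|\nabla u|)]$.

(ii) Fix $1<p<q_\mu<q<2$ and put
\[
\psi(t)=\frac{t^q}{1+t^{q-p}},\qquad g(t)=t^p+\int_1^\infty g_0(a)\,\psi(t/a)\frac{da}a .
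\]
The integral converges because $q>q_\mu$. The function $\psi$ satisfies \eqref{g}, hence so does $g$. For $t\ge1$, integration over $(t,2t)$ gives $g(t)\ge cg_0(t)$. Finally, $\int_0^\infty\psi(t/a)t^{-1-q_\mu}dt=Ca^{-q_\mu}$, so $g$ satisfies \eqref{sub}. Thus \eqref{W} holds for all $\nu$.
\end{proof}

\subsection{Boundary behavior and necessity}
We need a weak form of the relative Fatou theorem (compare \cite[Proposition C]{GN}), for which we give a direct proof.

\begin{lemma}\label{fatou}
Let $u$ be a solution of \eqref{BP}. For $\nu$-a.e. $y$ there is $c_y>0$ such that, for all small $r$,
\[
u\ge c\,r^\alpha I_\nu(y,r)\ge c_yW(y_r)\qquad\text{in }B(y_r,r/2).
\]
\end{lemma}

\begin{proof}
The finite measure $\omega=g(|\nabla u|)\delta^\alpha dx$ on $\Om$ is singular with respect to $\nu$. Differentiate $\omega$ and the surface measure of $\pO$ with respect to $\nu$. By the Besicovitch theorem, for $\nu$-a.e. $y$,
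\begin{equation}\label{dens}
\lim_{t\to0}\frac{\omega(B(y,t))}{\nu(B(y,t))}=0,\qquad\liminf_{t\to0}\frac{\nu(B(y,t))}{t^{N-1}}>0 .
\end{equation}
By \eqref{I}, the second property gives $r^\alpha I_\nu(y,r)\ge c_yW(y_r)$. In particular $I_\nu(y,r)\to\infty$ as $r\to0$. The first property then gives $I_\omega(y,r)=o(I_\nu(y,r))$.

Let $B=B(y_r,r/2)$. For $x\in B$ and $z\in\overline\Om$ we have $d(x,z)\approx r+|y-z|$. Also, $\avg_B|\cdot-z|^{2-N}\le C(r+|y-z|)^{2-N}$. By \eqref{GK},
\[
\avg_Bu=\avg_B\KK[\nu]-\avg_B\GG[g(|\nabla u|)]\ge r^\alpha\big(cI_\nu(y,r)-CI_\omega(y,r)\big).
\]
We conclude by \eqref{har}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem A: necessity}]
Let $u$ solve \eqref{BP} with $\nu\ne0$. Put
\[
\Gamma_0=\frac u\delta\min\Big\{\gamma\Big(\frac u\delta\Big),\frac1\delta\Big\}.
\]
We claim that $\Gamma_0\in L^1(\Om,\delta^\alpha)$. If $\mu>0$, this follows from \eqref{low} and Fubini's theorem, for any $q$. If $\mu=0$, then $q<2$, and Lemma \ref{KO} and Proposition \ref{strict} give $v\le u$ with $Lv\approx g(u/\delta)$. The claim follows from Proposition \ref{rep} applied to $\KK[\nu]-v$.

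Put $J(y,r)=\min\{\gamma(\theta(y,r)),1/r\}$. Let $y\in\operatorname{supp}\nu$ and $r$ be as in Lemma \ref{fatou}, and let $x\in B(y_r,r/2)$. Then $u(x)/\delta(x)\ge c\,\theta(y,4r)$ and $B(x,2r)\subset B(y,4r)$, so
\[
\Gamma_0(x)\ge c\,r^{1-N-\alpha}\,\nu(B(x,2r))\,J(y,4r).
\]
Dividing and averaging in $x$, we obtain
\[
J(y,4r)\le\frac Cr\int_{\{r/2<\delta<2r\}\cap B(y,2r)}\frac{\Gamma_0(x)\delta(x)^\alpha}{\nu(B(x,2r))}\,dx .
\]
The integral of the right side with respect to $d\nu(y)\,dr$ over $\pO\times(0,\infty)$ is at most $C\int_\Om\Gamma_0\delta^\alpha dx$. Hence $\int_0^1J(y,r)\,dr<\infty$ for $\nu$-a.e. $y$.

Fix such a $y$. If $\gamma(\theta(y,r))\ge1/r$, then $J(y,\cdot)\ge c/r$ on $(r,2r)$, so $\int_r^{2r}J(y,t)\,dt\ge c$. This is impossible for small $r$. Thus $J(y,r)=\gamma(\theta(y,r))$ for small $r$, and $\WW[\nu](y)<\infty$.
\end{proof}

\subsection{Comparison principle}

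\begin{proposition}\label{comp}
Assume $\mu>0$ or $q<2$, and let $u$ be a positive solution of \eqref{E} with $\kappa_u$ bounded. Let $0<U\in C^2(\Om)$ satisfy $LU\le g(|\nabla U|)$, and suppose that $\kappa_U$ and $\delta|\nabla U|/U$ are bounded. If $u\preceq U$, then $u\le U$.
\end{proposition}

\begin{proof}
Fix $0<\lambda<1$, and take $v$ and $\eps$ from Proposition \ref{strict}.

\textbf{Step 1.} \emph{There is a concave $\phi\in C^2([0,\infty))$, with $\phi(0)=1$ and $\phi'\ge1$, having the following property. If $k\ge0$ is $L$ harmonic in an open set $D\subset\Om$, then $\Phi=U\phi(k/U)$ satisfies}
\begin{equation}\label{almost}
L\Phi\le g(|\nabla\Phi|)+\eps\,g(\Phi/\delta)\qquad\text{in }D .
\end{equation}

Let $R,\Lambda>1$, to be chosen in this order. Follow the function $1+\Lambda^{-1}\ln(1+t)$ until it reaches the value $R$. Continue it as a concave $C^2$ function whose derivative has a positive lower bound. After a dilation of the variable we obtain $\phi$ with $\phi'\ge1$ and
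\[
\phi''=-\Lambda(\phi')^2\qquad\text{wherever }\phi\le R .
\]
With $t=k/U$, direct computation gives
\begin{equation}\label{chain}
\nabla\Phi=\phi\nabla U+U\phi'\nabla t,\qquad L\Phi=(\phi-t\phi')LU+\phi'Lk+U\phi''|\nabla t|^2 .
\end{equation}
Since $1\le\phi-t\phi'\le\phi$ and $Lk=0$, we get $L\Phi\le\phi\,g(|\nabla U|)+U\phi''|\nabla t|^2$.

At points where $\phi\ge R$, \eqref{hom} yields
\[
L\Phi\le C\phi\,g(U/\delta)\le CR^{1-p}g(\Phi/\delta).
\]
We fix $R$ with $CR^{1-p}\le\eps$.

At points where $\phi\le R$, put $X=U\phi'|\nabla t|$. We have $\phi|\nabla U|\le|\nabla\Phi|+X$, and $g'\le C_R\gamma(U/\delta)$ on $[0,\phi|\nabla U|]$. Hence
\[
\phi\,g(|\nabla U|)\le g(\phi|\nabla U|)\le g(|\nabla\Phi|)+C_R\gamma(U/\delta)X .
\]
It follows that
\[
L\Phi-g(|\nabla\Phi|)\le C_R\gamma(U/\delta)X-\frac{\Lambda X^2}U\le\frac{C_R^2}{4\Lambda}\,U\gamma(U/\delta)^2=\frac{C_R^2}{4\Lambda}\,\kappa_U\,g(U/\delta).
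\]
Since $\kappa_U$ is bounded and $U\le\Phi$, a large $\Lambda$ gives \eqref{almost}.

\textbf{Step 2.} Let $k_n$ be the $L$ harmonic function in $\Om_n$ with boundary values $(u-U)_+$, and put $\Phi_n=U\phi(k_n/U)$. \emph{We claim that $v\le\Phi_n$ in $\Om_n$.}

On $\partial\Om_n$ we have $v\le u\le U+k_n\le\Phi_n$. If $m:=\max_{\overline\Om_n}v/\Phi_n>1$, the maximum is therefore attained at an interior point. At that point $v=m\Phi_n$, $\nabla v=m\nabla\Phi_n$ and $Lv\le mL\Phi_n$. Using \eqref{almost} and $mg(t)\le g(mt)$, we find
\[
g(|\nabla v|)+2\eps\,g(v/\delta)\le Lv\le g(|\nabla v|)+\eps\,g(v/\delta).
\]
This contradicts $v>0$.

\textbf{Step 3.} By assumption, $(u-U)_+\le P$ for a potential $P$. The maximum principle gives $0\le k_n\le P$. By Harnack's inequality, a subsequence converges locally uniformly to an $L$ harmonic function between $0$ and $P$. This limit is zero by Lemma \ref{order}(i). As $\phi$ does not depend on $n$, Step 2 gives $\lambda^2u\le v\le U$. Finally let $\lambda\to1$.
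\end{proof}

\begin{proof}[{\bf Proof of Theorem C}]
We may assume $\nu_1\ne0$, so that both solutions are positive. We have $u_1\le\KK[\nu_2]\preceq u_2$. In the first two cases, the result follows from Lemmas \ref{grad} and \ref{KO} and Proposition \ref{comp}.

If $g(t)=t^2$, use the Hopf--Cole transform $v_i=1-e^{-u_i}$. It satisfies
\[
Lv_i=\mu\delta^{-2}\big(1-(1+u_i)e^{-u_i}\big),
\]
and the right side is nondecreasing in $u_i\ge0$. So $-L(v_1-v_2)\le0$ on $\{v_1>v_2\}$. Moreover $v_1-v_2\le(u_1-u_2)_+\preceq0$. Lemma \ref{order}(i) gives $v_1\le v_2$.
\end{proof}

\section{Power absorption}

In this section $g(t)=t^q$.

\subsection{Bessel capacities}
For $1<q<q_\mu^*$ we have
\[
\WW[\nu](y)=\int_0^1\Big(\frac{\nu(B(y,r))}{r^{N-1-sq'}}\Big)^{q-1}\frac{dr}r ,
\]
which is the Wolff potential associated with $C_{s,q'}$. We use the following known fact.
\begin{itemize}
\item[(C)] A Borel set $E\subset\pO$ has $C_{s,q'}(E)>0$ if and only if there is a nonzero $\sigma\in\MM^+(\pO)$, with compact support in $E$, such that $\int\WW[\sigma]\,d\sigma<\infty$.
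\end{itemize}
For $sq'\le N-1$, that is $q\ge q_\mu$, this combines the dual definition of capacity and the capacitability of Borel sets \cite[Chapter 2]{AH} with Wolff's inequality \cite{HW}, \cite[Theorem 4.5.2]{AH}. For $q<q_\mu$, both conditions say that $E\ne\emptyset$.

\begin{proof}[{\bf Proof of Theorem D}]
(i) Uniqueness is contained in Theorem C. By Theorem A, it remains to show that \eqref{W} is equivalent to the capacitary condition.

Assume \eqref{W} and $\nu(E)>0$. For some $n$, the set $E\cap\{\WW[\nu]\le n\}$ contains a compact set of positive measure. Restricting $\nu$ to it and using (C), we get $C_{s,q'}(E)>0$.

For the converse, it suffices to show that $E=\{\WW[\nu]=\infty\}$ always has capacity zero. Suppose it does not, and take $\sigma$ as in (C). For $\sigma$-a.e. $y$ we have $\WW[\sigma](y)<\infty$, and $\nu(B(y,r))/\sigma(B(y,r))$ has a finite limit as $r\to0$. Hence $\WW[\nu]<\infty$ $\sigma$-a.e., a contradiction.

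(ii) By the second property in \eqref{dens}, which holds for any $\nu\in\MM^+(\pO)$, we have $\theta(y,r)\ge c_yr^{-\alpha}$ for $\nu$-a.e. $y$ and small $r$. Since $\alpha(q-1)\ge1$, it follows that $\WW[\nu]=\infty$ $\nu$-a.e. By Theorem A there is no solution.
\end{proof}

\subsection{Sigma-moderate solutions}
Let $1<q<2$ and let $u$ be a positive solution of \eqref{E}. Put
\[
\mathcal M:=\{\nu\in\MM^+(\pO):\ \nu\text{ has finite energy and }\KK[\nu]\preceq u\}.
\]
For $\nu\in\mathcal M$, the solution $u_\nu$ exists by Lemma \ref{fin}. It satisfies $u_\nu\le u$ by Lemmas \ref{grad} and \ref{KO} and Proposition \ref{comp}.

\begin{proposition}\label{below}
There is $c>0$ with the following property: for each $x\in\Om$, some $\nu\in\mathcal M$ satisfies $u_\nu(x)\ge c\,u(x)$.
\end{proposition}

\begin{proof}
By Lemma \ref{KO} and Proposition \ref{strict}, there is $v\in C^2(\Om)$ with
\[
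u/4\le v\le u,\qquad|\nabla v|\le Cv/\delta,\qquad Lv=a\,(v/\delta)^q,
\]
where $a\approx1$ is continuous. Fix $x\in\Om$ and write $B_x=B(x,\delta(x)/2)$. Let $n$ be so large that $v<n\varphi$ in $\overline B(x,\frac34\delta(x))$. The constants $c,C$ below depend on neither $x$ nor $n$.

\textbf{Step 1.} \emph{A linear equation.} Put
\[
v_n=\min\{v,n\varphi\},\qquad V=a\,v_n^{q-1}\delta^{-q},\qquad\tau=-Lv_n+Vv_n .
\]
Then $|\nabla v_n|\le Cv_n/\delta$, and $0<V\le C\delta^{-2}$ by Lemma \ref{KO}. By Kato's inequality $\tau$ is a nonnegative measure, and it vanishes in $\{v<n\varphi\}$. Since $\alpha+(\alpha-1)q>-1$, we have $Vv_n\in L^1(\Om,\delta^\alpha)$. Proposition \ref{rep}, applied to $v_n+\GG[Vv_n]$, gives $\int\delta^\alpha d\tau<\infty$.

Let $G^V\le G$ be the symmetric minimal Green function of $-L+V$, with operator $\GG^V$. For $\chi\in C^\infty(\R^N)$,
\begin{equation}\label{chi}
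\chi v_n=\GG^V\big[\chi\tau-2\nabla\chi\cdot\nabla v_n-v_n\Delta\chi\big].
\end{equation}
Indeed, $\delta^\alpha$ is integrable for the measure in brackets, and the difference of the two sides solves $(-L+V)w=0$. So $|w|$ is $L$ subharmonic and $|w|\preceq0$, whence $w=0$. In particular $v_n=\GG^V[\tau]$.

Since $V\le C\delta^{-2}$, comparison with the Green function of a ball gives $G^V(y,\xi)\approx G(y,\xi)$ for $\xi\in B_y$. Put
\[
\rho=\frac{G^V(x,\cdot)}{G(x,\cdot)}\in(0,1],\qquad F=\frac{\rho\,v_n}\delta,\qquad h_n=\GG[\rho\tau].
\]
Then $h_n(x)=v(x)$ and $\rho\approx1$ in $B_x$. Combining the latter with Harnack's inequality away from $x$, we get $\rho(\xi)\approx\rho(y)$ for $\xi\in B_y$.

\textbf{Step 2.} \emph{We show that}
\begin{equation}\label{Fq}
\int_\Om G(x,\xi)F(\xi)^q\,d\xi\le Cv(x).
\end{equation}
Apply the identity \eqref{chain} with $U=G(x,\cdot)$, $k=G^V(x,\cdot)$ and $\phi(t)=t^q$. It gives $L(U\rho^q)\ge qVU\rho^q$ away from $x$. So $Y=U(\rho-\rho^q)\ge0$ satisfies
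\[
(-L+V)Y\ge(q-1)VU\rho^q\qquad\text{in }\Om\setminus\{x\}.
\]
A point is removable for nonnegative supersolutions. By minimality of $G^V$,
\[
(q-1)\,\GG^V[VU\rho^q]\le Y\le G^V(x,\cdot)\qquad\text{in }\Om\setminus\{x\}.
\]
Integrating against $\tau$, we obtain $(q-1)\int_\Om VU\rho^qv_n\,d\xi\le v(x)$. Since $V\rho^qv_n=aF^q$, this is \eqref{Fq}.

\textbf{Step 3.} \emph{We show that $S_n:=\GG[(h_n/\delta)^q]$ satisfies}
\begin{equation}\label{Sn}
S_n(x)\le Cv(x).
\end{equation}
For $y\in\Om$ put
\[
\chi(\xi)=\frac{\delta(y)^\alpha}{\delta(x)^\alpha}\Big(\frac{\delta(x)^2+|x-\xi|^2}{\delta(y)^2+|y-\xi|^2}\Big)^{M/2},\qquad e(\xi)=\frac1{d(x,\xi)}+\frac1{d(y,\xi)} .
\]
In $\Om$ we have
\[
\chi\approx\frac{\widetilde G(y,\cdot)}{\widetilde G(x,\cdot)},\qquad|\nabla\chi|\le C\chi e,\qquad|\Delta\chi|\le C\chi e^2\le\frac{C\chi e}\delta .
\]
Inside $B_y$ we use $G(y,\cdot)\rho\le C\rho(y)G^V(y,\cdot)$. Outside $B_y$ we use $G(y,\cdot)\le C\chi\,G(x,\cdot)$. This gives
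\[
h_n(y)\le C\rho(y)v_n(y)+C\,\GG^V[\chi\tau](x).
\]
By \eqref{chi},
\[
\GG^V[\chi\tau](x)\le\chi(x)v(x)+C\int_\Om G(x,\xi)\,\chi eF\,d\xi .
\]
On $B_x$ we have $\chi\approx\chi(x)$, $e\approx1/\delta(x)$ and $F\approx v(x)/\delta(x)$. Also,
\begin{equation}\label{loc}
\int_{B_x}G(x,\xi)\,d\xi\approx\int_{B_x}\widetilde G(x,\xi)\,d\xi\approx\delta(x)^2 .
\end{equation}
So we may replace $G$ by $\widetilde G$ in the last integral over $\Om$, and that integral controls $\chi(x)v(x)$. We conclude that $h_n/\delta\le CF+C\,\mathcal T_xF$, where
\begin{equation}\label{T}
\mathcal T_xF(y):=\frac1{\delta(y)}\int_\Om\widetilde G(y,\xi)\Big(\frac1{d(x,\xi)}+\frac1{d(y,\xi)}\Big)F(\xi)\,d\xi .
\end{equation}
Proposition \ref{app} and \eqref{Fq} now give $\int_\Om\widetilde G(x,\cdot)(h_n/\delta)^q\le Cv(x)$. The function $h_n$ is $L$ harmonic in $B(x,\frac34\delta(x))$, so it is comparable to a constant on $B_x$. Using \eqref{loc} again, we obtain \eqref{Sn}.

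\textbf{Step 4.} \emph{End of proof.} Let $0<\eps<1$. Then $\eps h_n-v_n\preceq0$ and
\[
-L(\eps h_n-v_n)=(\eps\rho-1)\tau+Vv_n\le a\,(v_n/\delta)^q .
\]
Lemma \ref{order}(i) gives $\eps h_n-v_n\le C_1\eps^qS_n$, where $C_1=\sup a$.

In any given subdomain $D\Subset\Om$, $h_n$ is $L$ harmonic for large $n$, and $h_n(x)=v(x)$. So a subsequence converges locally uniformly to some $h=\KK[\nu_0]$ with $\nu_0\ge0$ and $h(x)=v(x)$. By \eqref{Sn} and Harnack's inequality with bounded right side, we may also assume that $S_n$ converges locally uniformly. By Proposition \ref{rep}, the limit has the form
\[
S=\GG[(h/\delta)^q]+\KK[\sigma],\qquad\sigma\ge0,\qquad S(x)\le Cv(x).
\]
In particular, $\nu_0$ has finite energy.

In the limit, $\eps h-v\le C_1\eps^qS$, so $\KK[\eps\nu_0-C_1\eps^q\sigma]\preceq u$. By Lemma \ref{order}(iii), the measure $\nu:=(\eps\nu_0-C_1\eps^q\sigma)_+\le\eps\nu_0$ belongs to $\mathcal M$. Since $|\nabla u_\nu|\le C_0\eps h/\delta$, we have
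\[
u_\nu(x)\ge\eps h(x)-C_1\eps^q\KK[\sigma](x)-(C_0\eps)^q\,\GG[(h/\delta)^q](x)\ge(\eps-C\eps^q)\,v(x).
\]
A small $\eps$, independent of $x$, completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem E}]
Put $w=\sup_{\nu\in\mathcal M}u_\nu$. The class $\mathcal M$ is closed under $\vee$ by Lemma \ref{order}(iii). The map $\nu\mapsto u_\nu$ is monotone, and the functions $u_\nu\le u$ are locally equicontinuous. Approximating the supremum on a countable dense set, we find a nondecreasing sequence $\{\nu_j\}\subset\mathcal M$ with $u_{\nu_j}\uparrow w$ locally uniformly. Thus $w$ is a solution of \eqref{E}. It remains to prove that $w=u$.

By Proposition \ref{below}, $2\eps u\le w\le u$ for some $\eps>0$. Put
\[
U=w-\eps(u-w),\qquad\text{so that}\quad\eps u\le U\le u .
\]
Since $w=(U+\eps u)/(1+\eps)$, convexity gives
\[
LU=(1+\eps)|\nabla w|^q-\eps|\nabla u|^q\le|\nabla U|^q .
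\]
Moreover $\kappa_U$ and $\delta|\nabla U|/U$ are bounded.

\noindent\textbf{Claim:} $u_\nu\preceq U$ for every $\nu\in\mathcal M$.

Let $h=\KK[\nu]$ and $z=\min\{u,h/\eps\}$. By Kato's inequality and Lemma \ref{grad}, $Lz\le C(h/\delta)^q$. Applying Proposition \ref{rep} to $z+C\GG[(h/\delta)^q]$, we find $\nu'\ge0$ with $z\preceq\KK[\nu']\preceq z$. Then $\nu'\le\nu/\eps$ and $\KK[\nu']\preceq u$, so $\nu'\in\mathcal M$. Hence $z\preceq u_{\nu'}\le w$.

At a point where $u_\nu>U$ we have $\eps u\le U<h$, so $z=u$ and $u_\nu-U\le w-U=\eps(z-w)$. Therefore $u_\nu-U\le\eps(z-w)_+\preceq0$ in $\Om$, which proves the claim.

Proposition \ref{comp} now gives $u_\nu\le U$ for all $\nu\in\mathcal M$. So $w\le U$, which means $u\le w$.
\end{proof}

\subsection{Removable sets}

\begin{proof}[{\bf Proof of Theorem F}]
Let $C_{s,q'}(E)=0$, and suppose that a positive solution $u$ satisfies \eqref{van}. By Theorem E there is $\nu\neq0$ with $u_\nu\le u$. By Lemma \ref{fatou}, $\liminf_{r\to0}u(y_r)/W(y_r)>0$ for $\nu$-a.e. $y$. So $\nu$ is concentrated on $E$, which contradicts Theorem D.

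Conversely, let $C_{s,q'}(E)>0$ and take $\sigma$ as in (C). By Theorem A, $u_\sigma$ exists and is positive. Near any boundary point outside $\operatorname{supp}\sigma$ we have $u_\sigma\le\KK[\sigma]\le C\delta^\alpha=o(W)$. So $u_\sigma$ satisfies \eqref{van}.
\end{proof}

\appendix
\section{A weighted inequality}

\begin{proposition}\label{app}
Let $1<q<2$, and let $\mathcal T_x$ be defined by \eqref{T}. There is $C$, independent of $x\in\Om$, such that for every measurable $F\ge0$,
\[
\int_\Om\widetilde G(x,y)\,(\mathcal T_xF)(y)^q\,dy\le C\int_\Om\widetilde G(x,y)\,F(y)^q\,dy .
\]
\end{proposition}

\begin{proof}
Let $dm=\delta^\alpha dy$ and let $\|\cdot\|$ be the norm of $L^q(m)$. For $j\in\mathbb Z$ put
\[
A_j=\{\xi\in\Om:2^j\le d(x,\xi)<2^{j+1}\},\qquad F_j=F\,\mathbf 1_{A_j}.
\]
Put $b=\alpha-1+(2-\alpha)/q$, so that $0<b<1<M$. We shall prove that
\begin{equation}\label{block}
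2^{-iM/q}\|\mathbf 1_{A_i}\mathcal T_xF_j\|\le C\,2^{b(i-j)-M(i-j)_+}\;2^{-jM/q}\|F_j\| .
\end{equation}
The sequence $\{2^{bl-Ml_+}\}_{l\in\mathbb Z}$ is summable, and $\widetilde G(x,y)\,dy\approx\delta(x)^\alpha2^{-iM}dm$ on $A_i$. So \eqref{block} and Young's inequality for sequences imply the proposition.

\noindent\textbf{Case 1:} $|i-j|\le1$. For $y\in A_i$ and $\xi\in A_j$ we have $d(y,\xi)\le Cd(x,\xi)$. So the kernel of $\mathcal T_x$ with respect to $m$ is at most a multiple of
\[
k(y,\xi)=\delta(y)^{\alpha-1}d(y,\xi)^{-M-1}.
\]
A dyadic decomposition and \eqref{vol} give
\[
\int_\Om\delta(\xi)^t\,d(y,\xi)^{-M-1}d\xi\le C\delta(y)^{t+1-2\alpha}\qquad(-1<t<2\alpha-1).
\]
Taking $t=\alpha-1$ and $t=2\alpha-q$, we obtain
\[
\int k(y,\xi)\,\delta(\xi)^{-1}dm(\xi)\le C\delta(y)^{-1},\qquad\int k(y,\xi)\,\delta(y)^{1-q}dm(y)\le C\delta(\xi)^{1-q}.
\]
By Schur's test with the function $\delta^{-1/q'}$, the kernel $k$ defines a bounded operator on $L^q(m)$. This gives \eqref{block}.

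\noindent\textbf{Case 2:} $|i-j|\ge2$. Now $d(y,\xi)\ge2^{\max\{i,j\}-1}$, so the kernel is at most $C\delta(y)^{\alpha-1}2^{-M\max\{i,j\}-j}$. By H\"older's inequality and \eqref{vol},
\[
\|\mathbf 1_{A_i}\mathcal T_xF_j\|\le C\,2^{-M\max\{i,j\}-j}\;2^{i(\alpha-1+(N+\alpha)/q)}\;2^{j(N+\alpha)/q'}\|F_j\| .
\]
This is \eqref{block}, because
\[
\alpha-1+\frac{N+\alpha-M}q=b,\qquad\frac{N+\alpha}{q'}+\frac Mq-1=M-b.\qedhere
\]
\end{proof}

\end{document}
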